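\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath}
\usepackage[a4paper, left=2cm, right=2cm, top=3.5cm, bottom=3cm]{geometry}

\def\Z{\mathbb Z}
\def\PP{\mathcal P}
\def\QQ{\mathcal Q}
\def\Ss{\mathcal S}
\def\TT{\mathcal T}
\def\Dsg{\mathcal D^{\mathrm{sg}}}
\def\Db{\mathcal D^b}
\def\Dperf{\mathcal D^{\mathrm{perf}}}
\def\Kt{\mathrm K}
\def\stmod{\underline{\mathrm{mod}}\,}
\def\stEnd{\underline{\mathrm{End}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\proj}{proj}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\Iso}{Iso}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\coker}{coker}

\theoremstyle{plain}
\newtheorem{dummy}{dummy}[section]
\newtheorem{question}[dummy]{Question}
\newtheorem{theorem}[dummy]{Theorem}
\newtheorem{proposition}[dummy]{Proposition}
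\newtheorem{lemma}[dummy]{Lemma}
\newtheorem{corollary}[dummy]{Corollary}
\newtheorem{example}[dummy]{Example}
\newtheorem{definition}[dummy]{Definition}
\newtheorem{remark}[dummy]{Remark}
\numberwithin{equation}{section}

\title[Semisimple singularity categories]
{Semisimple singularity categories beyond radical square zero algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study finite-dimensional algebras whose singularity category is semisimple. P.~Chen and B.~Xing asked whether every such algebra is singularly equivalent to an algebra with radical square zero. We show that the answer is negative over every field, by constructing an $84$-dimensional counterexample with two simple modules.

We also prove that every semisimple singularity category has the same monoid of isomorphism classes of objects, and the same Grothendieck group, as that of some radical square zero algebra. Over an algebraically closed field we give a necessary and sufficient condition for it to be equivalent, as a linear category, to the singularity category of such an algebra.
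\end{abstract}

\maketitle

\section{Introduction}

The singularity category of a finite-dimensional algebra $\Lambda$ over a field $k$ is the Verdier quotient
\[
\Dsg(\Lambda) = \Db(\Lambda)/\Dperf(\Lambda),
\]
introduced by Buchweitz \cite{buchweitz} and Orlov \cite{orlov}. Two algebras are \emph{singularly equivalent} if their singularity categories are equivalent as triangulated categories. The simplest triangulated categories are the \emph{semisimple} ones, in which every distinguished triangle is a direct sum of trivial triangles.

The basic source of semisimple singularity categories is a theorem of X.-W.~Chen \cite{chen}: if $\rad^2\Gamma = 0$, then $\Dsg(\Gamma)$ is semisimple. These categories are usually not $\Hom$-finite. They are described by Leavitt path algebras \cite{smith, chen-yang}, which connects their classification with symbolic dynamics, see \cite{bilich-dor-on}. Gentle algebras \cite{kalck} and, more generally, quadratic monomial algebras also have semisimple singularity categories. However they give no new categories, as each of them is singularly equivalent to an algebra with radical square zero \cite{chen-quadratic}. P.~Chen and B.~Xing asked whether this is always what happens.

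\begin{question}[{\cite[Question 6.16]{chen-xing}}]\label{q:main}
Let $\Lambda$ be a finite-dimensional algebra such that $\Dsg(\Lambda)$ is semisimple. Is $\Lambda$ singularly equivalent to an algebra with radical square zero?
\end{question}

In this paper we answer this question. Section \ref{sec:prelim} recalls how $\Dsg(\Lambda)$ is obtained by inverting the syzygy functor $\Omega$. In Section \ref{sec:K} we show that if $\Dsg(\Lambda)$ is semisimple, then it is enough to invert $\Omega$ on a subcategory $\PP$ of the stable category with finitely many indecomposable objects, which we call a \emph{syzygy model}. It follows that Question \ref{q:main} has a positive answer on the level of objects.

\begin{theorem}[Theorem \ref{thm:objects}]
If $\Dsg(\Lambda)$ is semisimple, then there is an algebra $\Gamma$ with radical square zero and a faithful exact functor $\Dsg(\Gamma) \to \Dsg(\Lambda)$ which is bijective on isomorphism classes of objects and induces an isomorphism on $\Kt_0$.
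\end{theorem}

Thus an obstruction has to come from morphisms. Semisimplicity of $\Dsg(\Lambda)$ means that every morphism $f$ of $\PP$ is split by some power of $\Omega$. In Section \ref{sec:uniform} we show that for categories coming from radical square zero algebras this power can be chosen independently of $f$, and we prove a converse.

\begin{theorem}[Theorem \ref{thm:criterion}]\label{thm:intro-criterion}
Let $k$ be algebraically closed, let $\Dsg(\Lambda)$ be semisimple and let $\PP$ be a syzygy model. Then $\Dsg(\Lambda)$ is equivalent, as a $k$-linear category, to the singularity category of an algebra with radical square zero if and only if a single power of $\Omega$ splits all morphisms of $\PP$.
\end{theorem}

The ``only if'' part holds over any field. In Section \ref{sec:example} we construct algebras for which it is violated. Their syzygy model is the category of projective modules over a wild Kronecker algebra. The functor $\Omega$ at least halves the size of the non-split part of every morphism, so that every morphism eventually splits. At the same time it induces a fully faithful endofunctor on Kronecker modules, and this rules out a uniform bound. We obtain our main result.

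\begin{theorem}[Theorem \ref{thm:main} and Corollary \ref{cor:family}]
Over every field there is a basic algebra $\Lambda$ of dimension $84$ with two simple modules such that $\Dsg(\Lambda)$ is semisimple, but is not equivalent, even as a linear category, to the singularity category of an algebra with radical square zero. There are infinitely many pairwise inequivalent singularity categories with these two properties.
\end{theorem}

\subsection*{Relation to other work}
Question \ref{q:main} is stated in \cite{chen-xing} in terms of almost gentle algebras, together with the equivalent form given above, and it follows a discussion of the $\Hom$-finite case \cite[Corollary 6.15]{chen-xing}. The property of radical square zero algebras on which our obstruction rests, namely that the endomorphism algebras in $\Dsg(\Gamma)$ are direct limits of semisimple algebras, is due to X.-W.~Chen \cite{chen}. Singularity categories of trivial extensions have been studied in \cite{chen-trivial}, and our Proposition \ref{prop:trivial} is an adaptation of the argument of \cite{chen} to a base which is not semisimple.

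The endomorphism algebras in a semisimple singularity category are locally finite-dimensional and von Neumann regular. Local semisimplicity of locally finite-dimensional algebras is a classical topic, see Farkas and Snider \cite{farkas-snider}. The additional constraint in our setting is that the algebra must be obtained by iterating one functor.

Two ideas in Section \ref{sec:example} come from elsewhere. Building a fully faithful functor from two orthogonal bricks is Ringel's process of simplification \cite{ringel}. Proving that every element eventually becomes trivial under a self-similar recursion, because the recursion halves its length, is modelled on Grigorchuk's construction of a torsion group \cite{grigorchuk}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
We work over an arbitrary field $k$. Categories, functors and equivalences are $k$-linear, and unadorned tensor products are over $k$. The letters $\Lambda$, $\Gamma$, $R$ denote finite-dimensional $k$-algebras. Modules are finite-dimensional, and they are right modules unless stated otherwise. We write $\proj R$ for the category of projective modules and $\stmod\Lambda$ for the category of modules modulo morphisms factoring through projectives. The latter is a Krull--Schmidt category with the syzygy endofunctor $\Omega$. For an object $G$ we denote by $\add G$ the full subcategory of direct summands of finite direct sums of copies of $G$. The monoid of isomorphism classes of objects of an additive category $\PP$ is denoted by $\Iso(\PP)$.

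\subsection{Split morphisms and semisimple categories}\label{subsec:split}

A morphism $f$ is \emph{split} if $f = fgf$ for some $g$. Split morphisms are preserved by functors, by direct sums and by passing to direct summands. In an idempotent complete additive category a morphism is split if and only if it is isomorphic to the direct sum of an isomorphism and a zero morphism.

\begin{definition}
A triangulated category $\TT$ is semisimple if every distinguished triangle is isomorphic to a direct sum of rotations of triangles $X \xrightarrow{1} X \to 0 \to X[1]$.
\end{definition}

Equivalently, every morphism of $\TT$ is isomorphic to the direct sum of an isomorphism and a zero morphism, that is, $\TT$ is a semisimple abelian category. As $\Dsg(\Lambda)$ is idempotent complete \cite[Corollary 2.4]{chen}, it is semisimple if and only if all its morphisms are split.

Two consequences of the definition will be used for a semisimple $\TT$. First, an additive functor from $\TT$ to a triangulated category is exact as soon as it commutes with the shift. Second, $\Kt_0(\TT)$ is the quotient of the group completion of $\Iso(\TT)$ by the relations $[X] + [X[1]] = 0$.

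\subsection{Stabilization and singularity categories}

Let $\Phi$ be an endofunctor of an additive category $\PP$. Following Heller \cite{heller}, the \emph{stabilization} $\PP[\Phi^{-1}]$ has as objects the pairs $(X,n)$ with $X \in \PP$ and $n \in \Z$, and
\begin{equation}\label{eq:stab}
\Hom\big((X,n),(Y,m)\big) = \varinjlim_{i \ge n,m} \Hom_\PP(\Phi^{i-n}X, \Phi^{i-m}Y).
\end{equation}
It has a shift functor $(X,n)[1] = (X,n+1)$, and $(\Phi X, n+1) \simeq (X,n)$. The following properties are immediate from \eqref{eq:stab}.
\begin{itemize}
\item[(S1)] Every morphism of $\PP[\Phi^{-1}]$ is isomorphic to $(f,n)$ for some morphism $f$ of $\PP$, and $(f,n)$ is split if and only if $\Phi^i f$ is split for $i \gg 0$.
\item[(S2)] $(X,0)$ is isomorphic to (resp.\ is a retract of) $(Y,0)$ if and only if $\Phi^i X$ is isomorphic to (resp.\ is a retract of) $\Phi^i Y$ for $i \gg 0$. In particular $\Iso(\PP[\Phi^{-1}])$ is the direct limit of copies of $\Iso(\PP)$ along $\Phi$.
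\item[(S3)] If we forget the shift, $\PP[\Phi^{-1}]$ is equivalent to the direct limit of $\PP \xrightarrow{\Phi} \PP \xrightarrow{\Phi} \cdots$. Hence if $\Phi^n \simeq \iota\Psi$ for some $n \ge 1$ and functors $\Psi\colon \PP \to \QQ$, $\iota\colon \QQ \to \PP$, then $\PP[\Phi^{-1}] \simeq \QQ[(\Psi\iota)^{-1}]$ as $k$-linear categories.
\end{itemize}

Let $\Psi$ be an endofunctor of another additive category $\QQ$. A functor $\iota\colon \PP \to \QQ$ with an isomorphism $\iota\Phi \simeq \Psi\iota$ induces a functor $\PP[\Phi^{-1}] \to \QQ[\Psi^{-1}]$ commuting with the shifts. Again from \eqref{eq:stab} we get:
\begin{itemize}
\item[(S4)] If $\iota$ is full and $\iota f = 0$ implies $\Phi f = 0$, then the induced functor is fully faithful.
\end{itemize}

\begin{theorem}[Keller--Vossieck \cite{keller-vossieck}, Beligiannis \cite{beligiannis}]\label{thm:KV}
The assignment $(M,n) \mapsto M[n]$ defines an equivalence $(\stmod\Lambda)[\Omega^{-1}] \simeq \Dsg(\Lambda)$ commuting with the shifts.
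\end{theorem}

See also \cite[Section 2]{chen} for a proof.

\subsection{Trivial extensions}

An endofunctor $\Phi$ of $\proj R$ is isomorphic to $-\otimes_R W$, where $W = \Phi(R)$ is an $R$-bimodule which is projective as a right module. We write $R \ltimes W$ for the algebra $R \oplus W$ in which $W$ is an ideal with square zero. We regard $R$-modules as $R \ltimes W$-modules on which $W$ acts by zero.

\begin{proposition}\label{prop:trivial}
Let $R$ have finite global dimension, let $\Phi = -\otimes_R W$ be an endofunctor of $\PP = \proj R$, and let $\Lambda = R \ltimes W$.

\noindent 1) The functor $\iota\colon \PP \to \stmod\Lambda$ is full, $\iota\Phi \simeq \Omega\iota$, and $\iota f = 0$ implies $\Phi f = 0$.

\noindent 2) If for every morphism $f$ of $\PP$ some $\Phi^i f$ is split, then $\iota$ induces an equivalence $\PP[\Phi^{-1}] \simeq \Dsg(\Lambda)$, and $\Dsg(\Lambda)$ is semisimple.
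\end{proposition}

\begin{proof}
1) Fullness is clear. For $Y \in \PP$ there is an exact sequence of $\Lambda$-modules
\[
0 \to \Phi Y \to Y \otimes_R \Lambda \to Y \to 0,
\]
natural in $Y$ and with projective middle term. This gives $\iota\Phi \simeq \Omega\iota$. If $f\colon X \to Y$ factors through a projective $\Lambda$-module, then it lifts to a $\Lambda$-linear map $X \to Y \otimes_R \Lambda = Y \oplus \Phi Y$. Since $XW = 0$, we get $f(x) \otimes w = 0$ for all $x \in X$ and $w \in W$, that is, $\Phi f = 0$.

2) By (S4) and Theorem \ref{thm:KV}, $\PP[\Phi^{-1}]$ is equivalent to a strictly full subcategory $\TT \subset \Dsg(\Lambda)$ closed under shifts and finite direct sums. By (S1), the assumption and idempotent completeness of $\PP$, every morphism of $\TT$ is the direct sum of an isomorphism and a zero morphism between objects of $\TT$. Hence $\TT$ is closed under cones and is semisimple. It contains the projective $R$-modules, and therefore all $R$-modules, because $R$ has finite global dimension. In particular it contains all simple $\Lambda$-modules, so that $\TT = \Dsg(\Lambda)$.
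\end{proof}

\begin{example}\label{ex:radsquare}
Let $R = k^r$ and $\Ss = \proj R$, with simple objects $S_1, \dots, S_r$. Up to isomorphism, a functor from $\Ss$ to an additive category is given by arbitrarily prescribing the images of the $S_i$. Thus every endofunctor of $\Ss$ has the form $\Phi_a(S_i) = \bigoplus_j S_j^{\oplus a_{ij}}$ for a matrix $a$ of nonnegative integers. The corresponding trivial extension $\Gamma_a$ has radical square zero, and $\Dsg(\Gamma_a) \simeq \Ss[\Phi_a^{-1}]$ is semisimple, as in \cite{chen}.
\end{example}

\section{Syzygy models and $\Kt_0$}\label{sec:K}

\begin{definition}
A syzygy model for $\Lambda$ is a subcategory $\PP = \add G \subset \stmod\Lambda$ such that $\Omega\PP \subset \PP$ and for every module $M$ we have $\Omega^i M \in \PP$ for $i \gg 0$.
\end{definition}

The bound on $i$ is allowed to depend on $M$. By (S4) and Theorem \ref{thm:KV}, for a syzygy model $\PP$ we have
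\begin{equation}\label{eq:model}
\Dsg(\Lambda) \simeq \PP[\Omega^{-1}].
\end{equation}

\begin{proposition}\label{prop:model}
The category $\Dsg(\Lambda)$ is semisimple if and only if $\Lambda$ has a syzygy model $\PP$ such that for every morphism $f$ of $\PP$ some $\Omega^i f$ is split.
\end{proposition}

\begin{proof}
In view of \eqref{eq:model} and (S1) we only have to show that a syzygy model exists when $\Dsg(\Lambda)$ is semisimple. In a semisimple category the middle term of a distinguished triangle $M' \to M \to M'' \to M'[1]$ is a direct summand of $M' \oplus M''$. Let $S = \Lambda/\rad\Lambda$. By induction on the length, every module $M$ lies in $\add S$ when regarded as an object of $\Dsg(\Lambda)$. By (S2) and Theorem \ref{thm:KV}, in $\stmod\Lambda$ we have
\begin{equation}\label{eq:add}
\Omega^i M \in \add \Omega^i S \quad \text{for } i \gg 0.
\end{equation}
Taking $M = \Omega S$ we find $n$ with $\Omega^{n+1}S \in \add\Omega^n S$. Then $\PP = \add\Omega^n S$ is preserved by $\Omega$. It contains $\Omega^i S$ for all $i \ge n$, so it is a syzygy model by \eqref{eq:add}.
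\end{proof}

\begin{theorem}\label{thm:objects}
If $\Dsg(\Lambda)$ is semisimple, then there is an algebra $\Gamma$ with radical square zero and a faithful exact functor $\Dsg(\Gamma) \to \Dsg(\Lambda)$ which induces isomorphisms
\[
\Iso(\Dsg(\Gamma)) \simeq \Iso(\Dsg(\Lambda)), \qquad \Kt_0(\Dsg(\Gamma)) \simeq \Kt_0(\Dsg(\Lambda)).
\]
\end{theorem}

\begin{proof}
We may assume that $\Dsg(\Lambda) \ne 0$. Let $X_1, \dots, X_r$ be the indecomposable objects of a syzygy model $\PP$, and write $\Omega X_i \simeq \bigoplus_j X_j^{\oplus a_{ij}}$. In the notation of Example \ref{ex:radsquare}, define $\iota\colon \Ss \to \PP$ by $\iota(S_i) = X_i$. Then $\iota\Phi_a \simeq \Omega\iota$, so we get a functor
\[
\Dsg(\Gamma_a) \simeq \Ss[\Phi_a^{-1}] \to \PP[\Omega^{-1}] \simeq \Dsg(\Lambda)
\]
commuting with the shifts. By the Krull--Schmidt theorem $\iota$ is bijective on isomorphism classes, and by (S2) so is the induced functor. By Subsection \ref{subsec:split} it is exact and induces an isomorphism on $\Kt_0$. Finally, a nonzero morphism of $\Dsg(\Gamma_a)$ has the identity of a nonzero object as a direct summand. As nonzero objects have nonzero images, the functor is faithful.
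\end{proof}

\section{Uniform splitting}\label{sec:uniform}

We call a $k$-algebra \emph{locally semisimple} if each of its finite subsets is contained in a finite-dimensional semisimple unital subalgebra.

\begin{lemma}[Chen \cite{chen}]\label{lem:locally}
If $\rad^2\Gamma = 0$, then $\End(X)$ is locally semisimple for every $X \in \Dsg(\Gamma)$.
\end{lemma}

\begin{proof}
By Theorem \ref{thm:KV} we have $\End(X) = \varinjlim \stEnd(\Omega^i M)$ for some module $M$. For $i \ge 1$ the minimal syzygy $\Omega^i M$ lies in the radical of a projective module, so it is semisimple. Hence $\stEnd(\Omega^i M)$ and its image in $\End(X)$ are finite-dimensional semisimple algebras.
\end{proof}

\begin{lemma}\label{lem:pure}
Let $\Psi = -\otimes_R W$ be an endofunctor of $\proj R$ such that $\Psi f$ is split for every morphism $f$. Then $W \otimes_R -$ takes every short exact sequence of left $R$-modules to a split exact sequence.
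\end{lemma}

\begin{proof}
Let $0 \to M' \to M \to M'' \to 0$ be exact. It remains exact after applying $W \otimes_R -$, since $W$ is projective as a right module. Put $L' = W \otimes_R M'$ and $L = W \otimes_R M$.

Every right module $N$ is the cokernel of a morphism $f$ of $\proj R$. The right module $N \otimes_R W = \coker \Psi f$ is projective because $\Psi f$ is split. Therefore $N \otimes_R L' \to N \otimes_R L$ is injective. Take $N = \Hom_k(L',k)$ and pass to dual vector spaces. We find that $\Hom_R(L,L') \to \Hom_R(L',L')$ is surjective, so that $L' \to L$ has a left inverse.
\end{proof}

\begin{theorem}\label{thm:criterion}
Let $\Dsg(\Lambda)$ be semisimple and let $\PP$ be a syzygy model for $\Lambda$. Consider the following conditions.

\noindent 1) $\Dsg(\Lambda)$ is equivalent as a $k$-linear category to $\Dsg(\Gamma)$ for some $\Gamma$ with $\rad^2\Gamma = 0$.

\noindent 2) $\End(X)$ is locally semisimple for every $X \in \Dsg(\Lambda)$.

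\noindent 3) There is $n \ge 1$ such that $\Omega^n f$ is split for all morphisms $f$ of $\PP$.

\noindent Then 1) $\implies$ 2) $\implies$ 3). If $k$ is algebraically closed, the three conditions are equivalent.
\end{theorem}

\begin{proof}
1) $\implies$ 2) is Lemma \ref{lem:locally}.

2) $\implies$ 3). Let $\PP = \add G$ and $R_i = \stEnd(\Omega^i G)$, so that $E = \varinjlim R_i$ is the endomorphism algebra of $G$ in $\Dsg(\Lambda)$. The image of $R_0$ in $E$ lies in a finite-dimensional semisimple subalgebra $B$. Lift the inclusion $B \subset E$ to a linear map $B \to R_i$. Finitely many equations express that this map is a unital homomorphism and that its composition with $R_0 \to B$ is the canonical map. They hold in $E$, hence in $R_n$ for some $n \ge \max(i,1)$. Thus $\Omega^n\colon R_0 \to R_n$ factors through $B$.

After adding a zero morphism, any morphism $f$ of $\PP$ becomes an element of $\Mat_s(R_0)$ for some $s$. Every element $x$ of the semisimple algebra $\Mat_s(B)$ satisfies $x = xyx$ for some $y$. Hence $\Omega^n f$ is split.

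3) $\implies$ 1), for $k$ algebraically closed. Identify $\PP$ with $\proj R$ for a basic algebra $R$ with radical $J$ and a complete set of primitive orthogonal idempotents $e_1, \dots, e_r$, so that $R/J = k^r$. Write $\Omega^n \simeq -\otimes_R W$. By Lemma \ref{lem:pure} the surjection
\[
We_i \to M_i := W \otimes_R (Re_i/Je_i) = (W/WJ)e_i
\]
has a section $s_i$ which is linear for the left action of $R$. Consider the bimodule homomorphism
\[
\bigoplus_{i=1}^r M_i \otimes e_iR \to W, \qquad m \otimes x \mapsto s_i(m)x.
\]
Both sides are projective right modules, and the map becomes an isomorphism after applying $-\otimes_R R/J$. Hence it is an isomorphism. This means that $\Omega^n \simeq \iota\Psi$, where $\Ss = \proj k^r$ and
\[
\Psi\colon \PP \to \Ss, \quad \Psi(X) = \bigoplus_i (X \otimes_R M_i) \otimes S_i, \qquad\quad \iota\colon \Ss \to \PP, \quad \iota(S_i) = e_iR.
\]
By \eqref{eq:model} and (S3) we have $\Dsg(\Lambda) \simeq \Ss[(\Psi\iota)^{-1}]$ as $k$-linear categories, and we conclude by Example \ref{ex:radsquare}.
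\end{proof}

\begin{remark}
The equivalence constructed in the last step need not commute with the shift. We do not know whether condition 3) implies the existence of a triangulated equivalence. Only the implication 1) $\implies$ 3) is used below.
\end{remark}

\section{Semisimple singularity categories from Kronecker quivers}\label{sec:example}

Fix $d \ge 5$ and a vector space $V$ with basis $v_1, \dots, v_d$. Let $\PP$ be the additive category with two indecomposable objects $P$ and $Q$ and
\[
\End(P) = \End(Q) = k, \qquad \Hom(P,Q) = V, \qquad \Hom(Q,P) = 0.
\]
Put $G = P \oplus Q$. Then $\PP \simeq \proj R$, where $R = \End(G)$ is the path algebra of the Kronecker quiver with $d$ arrows. It is hereditary of dimension $d+2$.

Let $U$ be a vector space with basis $u_1, u_2$. We set
\begin{align*}
a &= v_1 \otimes u_1 + v_2 \otimes u_2, & A &= (V \otimes U)/ka,\\
b &= v_3 \otimes u_1 + v_4 \otimes u_2, & B &= (V \otimes U)/kb.
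\end{align*}
For $v \in V$ let $\alpha_v\colon U \to A$ and $\beta_v\colon U \to B$ send $u$ to the class of $v \otimes u$. The four vectors $v_i \otimes u_j$ with $i,j \in \{1,2\}$ are linearly independent in $B$, and $\dim B = 2d-1 \ge d+4$. So we can choose $c_1, \dots, c_d \in B$ such that
\begin{equation}\label{eq:independent}
v_1 \otimes u_1,\ \ v_1 \otimes u_2,\ \ v_2 \otimes u_1,\ \ v_2 \otimes u_2,\ \ c_1,\ \dots,\ c_d \quad \text{are linearly independent in } B.
\end{equation}
To be specific, we take for the $c_j$ any $d$ of the vectors $v_i \otimes u_l$ with $i \ge 3$ other than $v_4 \otimes u_2$.

We define an endofunctor $\Phi$ of $\PP$ by
\begin{equation}\label{eq:Phi}
\begin{gathered}
\Phi P = (U \otimes P) \oplus (U \otimes Q), \qquad \Phi Q = (A \otimes P) \oplus (B \otimes Q),\\
\Phi(v_i) = \begin{pmatrix} \alpha_{v_i} \otimes 1_P & 0 \\ \gamma_i & \beta_{v_i} \otimes 1_Q \end{pmatrix}.
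\end{gathered}
\end{equation}
Here $\gamma_i = 0$ for $i \ge 2$, while $\gamma_1\colon U \otimes P \to B \otimes Q$ vanishes on $u_2 \otimes P$ and is equal to $\sum_j c_j \otimes v_j$ on $u_1 \otimes P$. The Kronecker quiver has no relations, so these formulas define a functor. It is faithful, since $\alpha_v \ne 0$ for $v \ne 0$.

We have $\Phi G \simeq G^{\oplus(2d+1)}$. Hence the bimodule $W$ of $\Phi$ is free of rank $2d+1$ as a right module, and
\[
\Lambda_d := R \ltimes W
\]
is a basic algebra with two simple modules, of dimension $(d+2)(2d+2)$. In particular $\dim\Lambda_5 = 84$.

We first show that $\Phi$ eventually splits every morphism.

\begin{lemma}\label{lem:contraction}
For every morphism $f$ of $\PP$ the morphism $\Phi^n f$ is split for $n \gg 0$.
\end{lemma}

\begin{proof}
For vector spaces $X$ and $Y$, a morphism $X \otimes P \to Y \otimes Q$ is the same as a linear map $X \to Y \otimes V$. We call such a morphism \emph{reduced of size $\dim X$} if this linear map is injective.

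An arbitrary morphism of $\PP$ has the form
\[
f = \begin{pmatrix} p \otimes 1_P & 0 \\ g & q \otimes 1_Q \end{pmatrix}\colon (X_1 \otimes P) \oplus (X_2 \otimes Q) \to (Y_1 \otimes P) \oplus (Y_2 \otimes Q)
\]
with linear maps $p$ and $q$. Write each of $p$, $q$ as the direct sum of an isomorphism and a zero map, and use the two invertible blocks to clear their rows and columns. This shows that $f$ is isomorphic to the direct sum of an isomorphism, a zero morphism and a morphism $(\ker p) \otimes P \to (\coker q) \otimes Q$. Splitting off the kernel of the corresponding linear map, we see that
\begin{equation}\label{eq:normal}
f \simeq (\text{isomorphism}) \oplus (\text{zero morphism}) \oplus f_0,
\end{equation}
where $f_0$ is reduced of size at most $\dim\ker p$. Let $\delta(f)$ be the smallest size of $f_0$ in a decomposition \eqref{eq:normal}. If $\delta(f) = 0$ then $f$ is split, so it suffices to prove that
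\begin{equation}\label{eq:half}
\delta(\Phi f) \le \tfrac12\,\delta(f).
\end{equation}

Since $\Phi$ preserves isomorphisms, zero morphisms and direct sums, it is enough to consider a reduced morphism $f_0$, given by a subspace $X \subset Y \otimes V$, and to show that $\delta(\Phi f_0) \le \frac12 \dim X$. By \eqref{eq:Phi} the upper left entry of $\Phi f_0$ is given by the composition
\[
p\colon X \otimes U \subset Y \otimes V \otimes U \to Y \otimes A.
\]
Its kernel is $(X \otimes U) \cap (Y \otimes a)$. The vector $y \otimes a = y \otimes v_1 \otimes u_1 + y \otimes v_2 \otimes u_2$ lies in $X \otimes U$ if and only if $y$ belongs to
\[
Y' = \{ y \in Y \mid y \otimes v_1 \in X \text{ and } y \otimes v_2 \in X \}.
\]
As $X$ contains the direct sum $(Y' \otimes v_1) \oplus (Y' \otimes v_2)$, we get
\[
\delta(\Phi f_0) \le \dim\ker p = \dim Y' \le \tfrac12 \dim X.
\]
This proves \eqref{eq:half}.
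\end{proof}

Next we consider the functor $F = W \otimes_R -$ on left $R$-modules. A left module is the same as a linear functor $M$ from $\PP$ to finite-dimensional vector spaces, that is, a pair of spaces $M_P$, $M_Q$ with linear maps $v_i\colon M_P \to M_Q$. In these terms $FM = M \circ \Phi$, so that
\[
(FM)_P = (U \otimes M_P) \oplus (U \otimes M_Q), \qquad (FM)_Q = (A \otimes M_P) \oplus (B \otimes M_Q).
\]

\begin{lemma}\label{lem:full}
The functor $F$ is fully faithful.
\end{lemma}

\begin{proof}
Faithfulness is clear from the formulas above. Consider the left modules $\mathbf A = (U, A, \alpha)$ and $\mathbf B = (U, B, \beta)$. Both are generated by $u_1, u_2$, subject to the single relation $v_1u_1 + v_2u_2 = 0$ and $v_3u_1 + v_4u_2 = 0$ respectively. So an endomorphism of $\mathbf A$ is a pair $x_1, x_2 \in U$ with $v_1 \otimes x_1 + v_2 \otimes x_2 \in ka$, and such a pair is a multiple of $(u_1,u_2)$. The same applies to $\mathbf B$. A morphism $\mathbf B \to \mathbf A$ is a pair with $v_3 \otimes x_1 + v_4 \otimes x_2 \in ka$, and such a pair is zero. Thus
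\begin{equation}\label{eq:bricks}
\End(\mathbf A) = \End(\mathbf B) = k, \qquad \Hom(\mathbf B, \mathbf A) = 0.
\end{equation}

By \eqref{eq:Phi} there is a natural exact sequence
\[
0 \to \mathbf B \otimes M_Q \to FM \to \mathbf A \otimes M_P \to 0.
\]
In particular $FM$ is generated by $(FM)_P$. Moreover, for $m \in M_P$ we have in $FM$ the relation
\begin{equation}\label{eq:relation}
v_1(u_1 \otimes m) + v_2(u_2 \otimes m) = \sum_j c_j \otimes v_jm \ \in\ B \otimes M_Q.
\end{equation}

Let $h\colon FM \to FN$ be a morphism. By \eqref{eq:bricks} it maps $\mathbf B \otimes M_Q$ to $\mathbf B \otimes N_Q$ by $1 \otimes h_Q$ and induces $1 \otimes h_P$ on the quotients, for some linear maps $h_Q\colon M_Q \to N_Q$ and $h_P\colon M_P \to N_P$. Hence for $m \in M_P$ and $l = 1,2$ we can write
\[
h(u_l \otimes m) = u_l \otimes h_P(m) + t_l(m), \qquad t_l(m) \in U \otimes N_Q.
\]
Applying $h$ to \eqref{eq:relation}, and using \eqref{eq:relation} for $h_P(m) \in N_P$, we obtain in $B \otimes N_Q$ the equality
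\[
v_1t_1(m) + v_2t_2(m) + \sum_j c_j \otimes v_jh_P(m) = \sum_j c_j \otimes h_Q(v_jm).
\]
By \eqref{eq:independent} this forces $t_1(m) = t_2(m) = 0$ and $v_jh_P(m) = h_Q(v_jm)$ for all $j$. So $(h_P,h_Q)$ is a morphism $M \to N$, and its image under $F$ agrees with $h$ on $(FM)_P$. Since $(FM)_P$ generates $FM$, this image is $h$.
\end{proof}

We can now answer Question \ref{q:main}.

\begin{theorem}\label{thm:main}
For every field $k$ and every $d \ge 5$ the category $\Dsg(\Lambda_d)$ is semisimple. It is not equivalent as a $k$-linear category to $\Dsg(\Gamma)$ for any finite-dimensional algebra $\Gamma$ with radical square zero. In particular $\Lambda_d$ is not singularly equivalent to such an algebra.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:contraction} and Proposition \ref{prop:trivial} 2), the category $\Dsg(\Lambda_d) \simeq \PP[\Phi^{-1}]$ is semisimple. Since $\Phi$ is faithful, Proposition \ref{prop:trivial} 1) identifies $\PP$ with the full subcategory $\add G \subset \stmod\Lambda_d$, and $\Phi$ with the restriction of $\Omega$. Every module is isomorphic in $\Dsg(\Lambda_d)$ to a shift of an object of $\PP$, so by (S2) its high syzygies lie in $\PP$. Thus $\PP$ is a syzygy model.

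Suppose that an equivalence as in the statement exists. By the implication 1) $\implies$ 3) of Theorem \ref{thm:criterion}, some power $\Phi^n$ splits all morphisms of $\PP$. By Lemma \ref{lem:pure} the functor $F^n$ takes every short exact sequence of left $R$-modules to a split one. As $F^n$ is fully faithful by Lemma \ref{lem:full}, every short exact sequence of left $R$-modules is then itself split. This is impossible, because $R$ is not semisimple.
\end{proof}

\begin{corollary}\label{cor:family}
We have
\[
\Iso(\Dsg(\Lambda_d)) \simeq \Z\big[\tfrac{1}{2d+1}\big]_{\ge 0}, \qquad \Kt_0(\Dsg(\Lambda_d)) \simeq \Z/(2d+2),
\]
where $[-1]$ acts on the monoid as multiplication by $2d+1$. In particular no two of the algebras $\Lambda_d$, $d \ge 5$, are singularly equivalent.
\end{corollary}

\begin{proof}
By \eqref{eq:Phi} the functor $\Phi$ maps $\Iso(\PP)$ into the multiples of $[G]$, and it multiplies $[G]$ by $2d+1$. The first formula follows from (S2). By Subsection \ref{subsec:split} the Grothendieck group is the quotient of $\Z[\frac{1}{2d+1}]$ by $1 + (2d+1)$.
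\end{proof}

\begin{example}
The local algebra $\Gamma = k[x_1, \dots, x_{11}]/(x_1, \dots, x_{11})^2$ is $\Gamma_a$ for the $1 \times 1$ matrix $a = (11)$. So $\Dsg(\Gamma)$ and $\Dsg(\Lambda_5)$ are both semisimple and idempotent complete, they have the same monoid $\Z[\frac{1}{11}]_{\ge 0}$ with the same action of the shift, and both have Grothendieck group $\Z/12$. Nevertheless they are not equivalent.
\end{example}

\begin{remark}
Linearity of the equivalence is not essential in Theorem \ref{thm:main}. Suppose that $\Dsg(\Lambda_d)$ is equivalent as an additive category to $\Dsg(\Gamma)$, where $\Gamma$ is a finite-dimensional algebra with radical square zero over some field $k'$. The endomorphism ring $E$ of $G$ in $\Dsg(\Lambda_d)$ is the union of the rings $\End_\PP(\Phi^nG)$, which are matrix rings over $R$. So the center of $E$ is $k$, and $k'$ acts on $E$ through $k$. By Lemma \ref{lem:locally} the elements $1_P, 1_Q, v_1, \dots, v_d$ lie in a semisimple subring which is finite-dimensional over $k'$, and this subring is therefore contained in some $\End_\PP(\Phi^nG)$. Hence $\Phi^n$ splits every morphism of $\PP$ defined over the prime field $k_0$. The functor $\Phi$ is defined over $k_0$ and the equation $f = fgf$ is linear in $g$, so the splittings exist over $k_0$. This contradicts Lemmas \ref{lem:pure} and \ref{lem:full} over $k_0$.
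\end{remark}

\begin{thebibliography}{99}

\bibitem{beligiannis} A.~Beligiannis, \emph{The homological theory of contravariantly finite subcategories: Auslander--Buchweitz contexts, Gorenstein categories and (co-)stabilization}, Comm. Algebra \textbf{28} (2000), 4547--4596.

\bibitem{bilich-dor-on} B.~Bilich, A.~Dor-On, \emph{Graded classification of Leavitt path algebras in terms of strong shift equivalence}, arXiv:2609.11834.

\bibitem{buchweitz} R.-O.~Buchweitz, \emph{Maximal Cohen--Macaulay modules and Tate cohomology}, Math. Surveys Monogr. \textbf{262}, Amer. Math. Soc., 2021.

\bibitem{chen-xing} P.~Chen, B.~Xing, \emph{Stable equivalence of quadratic monomial algebras}, arXiv:2611.05889.

\bibitem{chen} X.-W.~Chen, \emph{The singularity category of an algebra with radical square zero}, Doc. Math. \textbf{16} (2011), 921--936.

\bibitem{chen-trivial} X.-W.~Chen, \emph{Singular equivalences of trivial extensions}, Comm. Algebra \textbf{44} (2016), 1961--1970.

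\bibitem{chen-quadratic} X.-W.~Chen, \emph{The singularity category of a quadratic monomial algebra}, Q. J. Math. \textbf{69} (2018), 1015--1033.

\bibitem{chen-yang} X.-W.~Chen, D.~Yang, \emph{Homotopy categories, Leavitt path algebras, and Gorenstein projective modules}, Int. Math. Res. Not. (2015), no.~10, 2597--2633.

\bibitem{farkas-snider} D.~R.~Farkas, R.~L.~Snider, \emph{Locally finite-dimensional algebras}, Proc. Amer. Math. Soc. \textbf{81} (1981), 369--372.

\bibitem{grigorchuk} R.~I.~Grigorchuk, \emph{On Burnside's problem on periodic groups}, Funct. Anal. Appl. \textbf{14} (1980), 41--43.

\bibitem{heller} A.~Heller, \emph{Stable homotopy categories}, Bull. Amer. Math. Soc. \textbf{74} (1968), 28--63.

\bibitem{kalck} M.~Kalck, \emph{Singularity categories of gentle algebras}, Bull. Lond. Math. Soc. \textbf{47} (2015), 65--74.

\bibitem{keller-vossieck} B.~Keller, D.~Vossieck, \emph{Sous les cat\'egories d\'eriv\'ees}, C. R. Acad. Sci. Paris S\'er. I Math. \textbf{305} (1987), 225--228.

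\bibitem{orlov} D.~Orlov, \emph{Triangulated categories of singularities and D-branes in Landau--Ginzburg models}, Proc. Steklov Inst. Math. \textbf{246} (2004), 227--248.

\bibitem{ringel} C.~M.~Ringel, \emph{Representations of $K$-species and bimodules}, J. Algebra \textbf{41} (1976), 269--302.

\bibitem{smith} S.~P.~Smith, \emph{Category equivalences involving graded modules over path algebras of quivers}, Adv. Math. \textbf{230} (2012), 1780--1810.

\end{thebibliography}

\end{document}
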